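\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rmd{\mathrm{d}}
\newcommand\diag{\operatorname{diag}}
\newcommand\sech{\operatorname{sech}}
\newcommand\scal[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{The Poisson equations in the Sokolov--Wolf problem on $so(4)$:\\
Monodromy, Laurent solutions and the list of integrable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler equations on $so(4)$ with the real Hamiltonians
$\frac12\scal{M}{AM}+\scal{b}{M\times\Gamma}+\scal{k}{M}+\scal{n}{\Gamma}$, $b\ne0$.
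Sokolov and Wolf found all members of this class with an additional polynomial integral of degree at most 8 (at most 6 when the linear terms are present), and conjectured that there are no other integrable cases. We prove their conjecture for $so(4)$: an additional rational integral of any degree exists only in the three known families.

The quadratic part is determined by the monodromy of Poisson equations along solutions of the Euler top, together with two Legendre equations. The linear part is determined by residues of Laurent solutions. For the algebra $so(3,1)$, to which the conjecture also applies, we obtain only a necessary condition.
\end{abstract}

\section{Introduction}
The Euler equations on the Lie algebra $so(4)$ describe geodesics of left-invariant metrics on $SO(4)$, a rigid body with an ellipsoidal cavity filled with an ideal fluid, and a pair of interacting classical spins. They are Hamiltonian with respect to the bracket
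\begin{equation}\label{bracket}
\{M_i,M_j\}=\varepsilon_{ijl}M_l,\quad
\{M_i,\gamma_j\}=\varepsilon_{ijl}\gamma_l,\quad
\{\gamma_i,\gamma_j\}=\kappa\,\varepsilon_{ijl}M_l
\end{equation}
with $\kappa>0$, whereas $\kappa<0$ gives $so(3,1)$. With $\Gamma=(\gamma_1,\gamma_2,\gamma_3)$, the Casimir functions are
$$
C_1=\scal{M}{\Gamma},\qquad C_2=\kappa|M|^2+|\Gamma|^2 ,
$$
so Liouville integrability requires one integral besides the Hamiltonian. Here $|M|^2=\scal MM$, and the scalar product is extended bilinearly to complex vectors.

The best known integrable quadratic Hamiltonians, those of Frahm--Schottky, Steklov and Adler--van Moerbeke \cite{AM,RS}, are given by diagonal matrices. Necessary conditions of integrability on $so(4)$ were obtained by Veselov \cite{Ves} and Faye \cite{Faye}.

Non-diagonal examples with quartic integrals were discovered much later \cite{Sok1,BMS,Sok2}. They belong to the class
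\begin{equation}\label{ham}
\begin{gathered}
H=H_2+H_1,\\
H_2=\tfrac12\scal{M}{AM}+\scal{b}{M\times\Gamma},\qquad
H_1=\scal{k}{M}+\scal{n}{\Gamma},
\end{gathered}
\end{equation}
where $A$ is a real symmetric matrix and $b\neq0$, $k$, $n$ are real vectors.

Sokolov and Wolf \cite{SW} searched this class by computer algebra. They listed all Hamiltonians $H_2$ with an additional polynomial integral of degree at most 8, and all Hamiltonians $H$ with one of degree at most 6. They conjectured that their list contains all real integrable Hamiltonians \eqref{ham}, and posed the proof as an open problem (see also the survey \cite{Sok3}). One family on $so(3,1)$ that they had left undecided was shown to fail the Painlev\'e test by Sakovich \cite{Sak}, and its non-integrability was recently treated by Christov \cite{Chr}. We know of no classification in the class \eqref{ham} without a bound on the degree.

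In this paper we prove the conjecture for $so(4)$, including the linear terms, and for rational rather than only polynomial integrals (Theorem~\ref{main}). The case of $so(3,1)$ is not settled here.

Our starting point is the work of Fedorov, Maciejewski and Przybylska \cite{FMP} on the nonholonomic Suslov problem. They studied the Poisson equations
\begin{equation}\label{poisson}
\dot Y=Y\times\omega(t)
\end{equation}
for an angular velocity with orthogonal components proportional to $\tanh t$ and $\sech t$. They reduced these equations to a hypergeometric one and found from its monodromy the angle between the axes of the limit rotations. The axes turn out to be parallel when a certain parameter $p$ is an odd integer, and in that case an extra polynomial integral appears.

The same equations occur in the system \eqref{ham} as variational equations. Their monodromy gives a condition of oddness, which by itself leaves infinitely many candidates. We show that, on $so(4)$, all but the known ones contradict simple inequalities coming from two other particular solutions.

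\paragraph{Contents of the paper.}
Section 2 describes the particular solutions and their variational equations.

In Section 3 we state the classification and find the admissible quadratic parts $H_2$, using differential Galois and monodromy groups.

Section 4 gives the quartic integrals explicitly and shows that the integrable Hamiltonians $H_2$ have no further integral.

In Section 5 a Kovalevskaya analysis determines the admissible linear terms and completes the proof. The Conclusion lists what remains open.

\section{Particular solutions and the Poisson equations}
Rescaling $\Gamma$ and $H$ and rotating the frame, we assume that
$$
\kappa=1,\qquad b=(0,0,1)^T .
$$
Rotations about $b$ are still allowed. The change $\Gamma\to-\Gamma$, $H\to-H$ preserves the class \eqref{ham} and replaces $A$ by $-A$.

We call $H$ \emph{integrable} if it has a rational first integral functionally independent of $H,C_1,C_2$. Up to the direction of time, the equations of motion for $H_2$ are
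\begin{equation}\label{sys}
\begin{aligned}
\dot M&=M\times AM+M_3\Gamma-\gamma_3M,\\
\dot\Gamma&=\Gamma\times AM+\gamma_3\Gamma-M_3M+(|M|^2-|\Gamma|^2)\,b .
\end{aligned}
\end{equation}

We use the following two standard consequences of Ziglin's lemma on leading terms of independent functions; see \cite{Zig,BCRS,MR}.

\begin{lemma}\label{ziglin}
\begin{enumerate}
\item[(i)] If $H$ is integrable, then it has a rational integral whose expansion at infinity into homogeneous rational functions, $F=F_d+F_{d-1}+\cdots$, begins with an integral $F_d$ of $H_2$ independent of $H_2,C_1,C_2$. In particular, $H_2$ is integrable.
\item[(ii)] Let \eqref{sys} have $r$ independent rational integrals. Then the differential Galois group of the normal variational equations along a non-stationary algebraic phase curve has $r$ independent rational invariants.
\end{enumerate}
\end{lemma}

The normal variational equations have order 5, so in (ii) the generic orbits of the group have dimension at most $5-r$. The same bound holds for the group of any closed subsystem of these equations, since such a subsystem is a quotient. Thus these orbits are at most one-dimensional if $H_2$ is integrable, and the group is finite if there are five independent integrals.

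\paragraph{The Euler top.}
In the variables $S=(M+\Gamma)/2$, $T=(M-\Gamma)/2$ the Casimir functions are combinations of $|S|^2$ and $|T|^2$, and \eqref{sys} becomes
\begin{equation}\label{spins}
\dot S=S\times\bigl(A(S+T)+2b\times T\bigr),\qquad
\dot T=T\times\bigl(A(S+T)-2b\times S\bigr).
\end{equation}
The subspaces $T=0$ and $S=0$ are invariant. On each of them the remaining vector, which we denote by $U$, satisfies the Euler equations
\begin{equation}\label{euler}
\dot U=U\times AU .
\end{equation}
The variation $Y$ of the vanishing vector satisfies the Poisson equations \eqref{poisson} with
\begin{equation}\label{omega}
\omega=AU-2\epsilon\,b\times U,
\end{equation}
where $\epsilon=1$ for $T=0$ and $\epsilon=-1$ for $S=0$.

The Galois group $G$ of these equations lies in $SO(3,\C)$. A subgroup of dimension at least two contains a Borel subgroup, whose generic orbits in $\C^3$ are two-dimensional. Hence
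\begin{equation}\label{dimG}
\text{if $H_2$ is integrable, then } \dim G\le1 .
\end{equation}

\paragraph{Solutions for a diagonal matrix.}
If $A=\diag(a_1,a_2,a_3)$, then the subspace $M_1=M_3=\gamma_2=0$ is also invariant. Put $y=M_2$ and let $h$ be the value of $H_2$. On this subspace
\begin{equation}\label{ysol}
\gamma_3=-\frac{\dot y}{y},\qquad \gamma_1=\frac{a_2y}{2}-\frac hy,\qquad
\dot y^2=C_2y^2-y^4-\Bigl(\frac{a_2y^2}{2}-h\Bigr)^2 .
\end{equation}
The variations $\xi=\delta M_1/y$ and $\zeta=\delta M_3$ satisfy the closed system
\begin{equation}\label{nve}
\dot\xi=\Bigl(a_3-\frac{a_2}{2}-\frac{h}{y^2}\Bigr)\zeta,\qquad
\dot\zeta=(a_2-a_1)\,y^2\xi .
\end{equation}
A rotation by $\pi/2$ about $b$ gives a second such subspace, for which $a_1$ and $a_2$ are interchanged.

\section{Integrable cases}
\begin{problem}
Find all real $A$, $k$, $n$ for which the Hamiltonian \eqref{ham} on $so(4)$ is integrable.
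\end{problem}

\begin{theorem}\label{main}
The Hamiltonian \eqref{ham} on $so(4)$ is integrable if and only if $n_1=n_2=0$ and, after a rotation about $b$, one of the following holds:
\begin{align*}
\mathrm{(P)}\quad & A=\diag(a,\,a,\,a'), && k_1=k_2=0;\\
\mathrm{(S)}\quad & A=\diag(2c,\,-2/c,\,0),\quad c\ne0, && k\text{ arbitrary};\\
\mathrm{(K)}\quad & A=\diag(a-1/a,\,2a,\,a),\quad a\neq0, && k_1=k_3=0 .
\end{align*}
\end{theorem}

In the Poincar\'e case (P) the additional integral is $M_3$. Case (S) is Sokolov's \cite{Sok2}, and (K) is the case of Borisov, Mamaev and Sokolov \cite{BMS}. Quartic integrals for (S) and (K), with all the linear terms listed above, are given in \cite[Proposition 1 and Appendix A]{SW}. The other real families of \cite{SW} require $\kappa<0$.

So only necessity has to be proved. By Lemma~\ref{ziglin}(i) we may begin with $H_2$. In the rest of this section we assume that $H_2$ is integrable and show that $A$ has one of the three forms.

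\subsection{Position of the vector $b$---differential Galois analysis}

\begin{proposition}\label{axis}
Either $A=\diag(a,a,a')$, or $A$ has simple spectrum and $b$ is an eigenvector for its middle eigenvalue.
\end{proposition}

We may assume that $A$ is not a scalar matrix. We solve the Poisson equations along a solution of \eqref{euler} lying on the cone $|U|^2=0$.

Parametrize the cone by $U=r\,m(z)$, where
$$
m(z)=R\,\bigl(1-z^2,\ \rmi(1+z^2),\ 2z\bigr)^T,\qquad R\in SO(3),
$$
and put
$$
\alpha(z)=\tfrac12\scal{m}{Am},\qquad \beta(z)=\scal bm .
$$
We choose $R$ so that $\deg\alpha=4$. With a prime denoting $\rmd/\rmd z$, one has
\begin{equation}\label{frame}
\begin{gathered}
m\times m'=2\rmi m,\qquad m\times m''=2\rmi m',\qquad m'\times m''=2\rmi m'',\\
\scal{m'}{m'}=4,\qquad \scal{m}{m''}=-4,\qquad \scal{m'}{m''}=\scal{m''}{m''}=0 .
\end{gathered}
\end{equation}
As the phase curve we take a component of $r^2\alpha(z)=1$. On it \eqref{euler} reads
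\begin{equation}\label{rz}
\dot z=-\rmi r\alpha,\qquad \dot r=\tfrac{\rmi}{2}r^2\alpha' .
\end{equation}

From \eqref{omega} and $|U|^2=0$ we get $\frac{\rmd}{\rmd t}\scal YU=-2\epsilon U_3\scal YU$. Hence the plane orthogonal to $U$ is invariant. Write its elements as $Y=\Lambda U+\sigma m'$. Since $|Y|^2=4\sigma^2$, the coefficient $\sigma$ is constant. Taking the scalar product of \eqref{poisson} with $m''$ and using \eqref{frame}, we find
\begin{equation}\label{Lambda}
\dot\Lambda=2\epsilon r\beta\,\Lambda+\sigma\phi(z),\qquad
\phi=\tfrac{\rmi}{2}\scal{m''}{Am}+2\epsilon\beta' .
\end{equation}
The polynomial $\phi$ has degree exactly 2, because its coefficient of $z^2$ is a non-zero multiple of the leading coefficient of $\alpha$.

For $\sigma=0$, equation \eqref{Lambda} has the solution $\Psi^\epsilon$, where
$$
\Psi=\exp\int\frac{2\rmi\beta}{\alpha}\,\rmd z .
$$
Near a simple root $z_j$ of $\alpha$ this function behaves like $(z-z_j)^{x_j/2}$, with
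\begin{equation}\label{xj}
x_j=\frac{4\rmi\beta(z_j)}{\alpha'(z_j)} .
\end{equation}

\begin{lemma}\label{poles}
Assume that $\Psi$ is transcendental and that $\beta$ does not vanish at any multiple root of $\alpha$. Then $\alpha$ has a simple root at which $x_j$ is a negative odd integer, and a simple root at which $x_j$ is a positive odd integer.
\end{lemma}

\begin{proof}
Fix $\epsilon$. The group $G$ preserves the isotropic line spanned by the solution $\Psi^\epsilon U$, so it lies in a Borel subgroup. It acts on this line through the whole of $\C^*$. By \eqref{dimG} it meets the unipotent radical trivially, and so it is a maximal torus.

Therefore $G$ fixes a non-isotropic solution orthogonal to $U$. In other words, \eqref{Lambda} with $\sigma=1$ has a solution $\Lambda$ rational on the phase curve. Put $\Lambda=g/r$. By \eqref{rz},
\begin{equation}\label{geq}
\alpha g'+\bigl(\tfrac12\alpha'-2\rmi\epsilon\beta\bigr)g=\rmi\phi .
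\end{equation}
The coefficients depend on $z$ only. Averaging over the sheets of the curve, we may assume that $g\in\C(z)$.

Clearly $g\ne0$. If $g$ were a polynomial of degree $l\ge0$, the left-hand side of \eqref{geq} would have degree $l+3>2$. So $g$ has a pole, of some order $N\ge1$, and it must lie at a root of $\alpha$.

At a multiple root the term $\beta g$ would be more singular than all the others, which is impossible. At a simple root $z_j$ the most singular terms give
$$
\bigl(\tfrac12-N\bigr)\alpha'(z_j)=2\rmi\epsilon\beta(z_j),
$$
that is, $\epsilon x_j=1-2N$. It remains to take $\epsilon=1$ and $\epsilon=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{axis}]
Suppose first that $A$ has a double eigenvalue, and let $e$ be a real eigenvector for the simple one. Then $\alpha$ is a multiple of $\scal em^2$ and has two double roots, which correspond to the two isotropic directions orthogonal to $e$. If the real vector $b$ is not parallel to $e$, then $\beta$ vanishes at neither root. In that case $\Psi$ has essential singularities, and Lemma~\ref{poles} gives a contradiction because there are no simple roots. So $b\parallel e$.

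Now let $A$ have eigenvalues $A_1<A_2<A_3$. Then $\alpha$ has four simple roots. By \eqref{rz} they correspond to simple poles of $U(t)$ with residues $m_j=2\rmi\,m(z_j)/\alpha'(z_j)$, so that
\begin{equation}\label{mj}
m_j\times Am_j=-m_j,\qquad x_j=2\scal{b}{m_j}.
\end{equation}
In the principal frame of $A$, the non-zero solutions of the first equation are a vector $(\rmi\mu_1,\mu_2,\rmi\mu_3)$ and the three vectors obtained from it by changing two signs. Here the $\mu_l$ are real and non-zero, and
\begin{equation}\label{mu2}
\mu_2^{-2}=(A_3-A_2)(A_2-A_1).
\end{equation}
Let $X_l$ be $2\mu_l$ times the $l$-th component of $b$ in this frame. The four numbers $x_j$ are
\begin{equation}\label{four}
X_2\pm\rmi(X_1+X_3),\qquad -X_2\pm\rmi(X_1-X_3).
\end{equation}
If $\Psi$ is algebraic, they are all rational. Otherwise, by Lemma~\ref{poles}, one of them is real and positive and another is real and negative, and these two belong to different pairs in \eqref{four}. In both cases $X_1=X_3=0$.
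\end{proof}

\begin{remark}\label{so31}
For $\kappa=-1$ the substitution $\Gamma\to\rmi\Gamma$ leads to the same equations with $b$ replaced by $\rmi b$. Lemma~\ref{poles} remains valid, and the numbers \eqref{four} are multiplied by $\rmi$. At least one of them must be real, so $X_2=0$. Thus on $so(3,1)$ integrability implies that either $A=\diag(a,a,a')$, or $A$ has simple spectrum and $b$ is orthogonal to its middle axis.
\end{remark}

The first alternative in Proposition~\ref{axis} is the quadratic part of (P). In the second one, a rotation about $b$ and, if necessary, the change $A\to-A$ give
\begin{equation}\label{order}
A=\diag(a_1,a_2,a_3),\qquad a_1<a_3<a_2,\qquad a_3\ge0 .
\end{equation}
By \eqref{mu2} and \eqref{four}, the exponents are then $x_j=\pm x$, where
\begin{equation}\label{xdef}
x=\frac{2}{\sqrt{d_1d_2}},\qquad d_1=a_3-a_1>0,\qquad d_2=a_2-a_3>0 .
\end{equation}

\subsection{The separatrix---analysis of the monodromy group}
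The next statement is an analogue of Veselov's condition \cite{Ves} for diagonal Hamiltonians.

\begin{proposition}\label{even}
If \eqref{order} holds and $a_3\neq0$, then $x$ is an even integer.
\end{proposition}

\begin{proof}
Take the real separatrix of the Euler top
$$
U=\frac x2\tanh t\;b+\sech t\;w,\qquad w\perp b .
$$
Its residues at $t=\pm\rmi\pi/2$ are $\frac x2b\mp\rmi w$. These are the two vectors $m_j$ with $x_j=x$. For $\epsilon=1$ we get
\begin{equation}\label{suslov}
\omega=u\tanh t\;b+\sech t\;v,\qquad u=\frac{a_3x}{2}\ne0,\qquad v=Aw-2b\times w\perp b .
\end{equation}
This is precisely the form of the angular velocity in \cite{FMP}.

In the variable $\tau=\sinh t$ one has
$$
\omega\,\rmd t=\frac{u\tau b+v}{1+\tau^2}\,\rmd\tau .
$$
So the Poisson equations become a Fuchsian system with the three singular points $\rmi,-\rmi,\infty$. The residues of $\omega\,\rmd t$ at $\tau=\pm\rmi$ are $\frac12(Am_j-2b\times m_j)$. Equation \eqref{mj} implies
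$$
|m_j|^2=\scal{m_j}{Am_j}=0,\qquad |Am_j|^2=-1,\qquad \scal{Am_j}{b\times m_j}=-\scal b{m_j},
$$
and therefore
$$
|Am_j-2b\times m_j|^2=-1+2x-x^2=-p^2,\qquad p=1-x .
$$

Lift the system to $SL(2,\C)$, where it is of hypergeometric type. Its monodromy matrices satisfy $R_+R_-R_\infty=1$. The eigenvalues of $R_+$ and of $R_-$ are $e^{\pm\rmi\pi p/2}$, and those of $R_\infty$ are $e^{\pm\pi u}$. Since $p$ and $u\neq0$ are real, comparing moduli shows that the three matrices have no common eigenvector.

The phase curve is a finite cover of the $\tau$-line. So by \eqref{dimG} the Zariski closure of the monodromy group has dimension at most one. Its identity component is then the torus containing $R_\infty$, and $R_\pm$ normalize this torus.

If one of $R_\pm$ belonged to the torus, so would the other, and there would be a common eigenvector. Hence both interchange the eigenlines of $R_\infty$ and have zero trace. Thus $\cos(\pi p/2)=0$, so $p$ is odd and $x$ is even.
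\end{proof}

\begin{remark}
For the angular velocity \eqref{suslov}, the formula of \cite{FMP} for the angle between the axes of the limit rotations reads
$$
\cos\frac{\Delta\psi}{2}=\frac{\cos(\pi p/2)}{\cosh(\pi u/2)} .
$$
So Proposition~\ref{even} says that in an integrable system the two axes must be parallel.
\end{remark}

\subsection{Two Legendre equations}
For a diagonal matrix $A$ put
\begin{equation}\label{L12}
L_1=\frac{2(a_1-a_2)(a_1-2a_3)}{4+a_1^2},\qquad
L_2=\frac{2(a_2-a_1)(a_2-2a_3)}{4+a_2^2}.
\end{equation}

\begin{proposition}\label{legendre}
Each of $L_1,L_2$ has the form $N(N+1)$ with an integer $N\ge0$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $L_2$, and we may assume that $L_2\neq0$. For $h=0$ and $C_2=1$, equations \eqref{ysol} have the solution
\begin{equation}\label{sech}
y=\frac{2\sech t}{\sqrt{4+a_2^2}},\qquad \gamma_1=\frac{a_2y}{2},\qquad\gamma_3=\tanh t .
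\end{equation}
Along it \eqref{nve} is equivalent to $\ddot\xi+L_2\sech^2t\;\xi=0$. In the variable $\theta=\tanh t$ this is the Legendre equation
\begin{equation}\label{leg}
\frac{\rmd}{\rmd\theta}\Bigl((1-\theta^2)\frac{\rmd\xi}{\rmd\theta}\Bigr)+L_2\,\xi=0 .
\end{equation}
Both exponents at $\theta=1$ are zero, so the local monodromy there is a non-trivial unipotent matrix. If $L_2$ is not of the stated form, the equation is irreducible, and its Galois group is therefore $SL(2,\C)$. This group is connected, so it does not change when we pass to the phase curve. It has a two-dimensional orbit, which contradicts Lemma~\ref{ziglin}(ii).
\end{proof}

\subsection{The admissible matrices}
Assume \eqref{order}. Substituting $4=x^2d_1d_2$ into \eqref{L12}, we obtain
\begin{equation}\label{Ld}
L_1=\frac{2(d_1+d_2)(d_1+a_3)}{x^2d_1d_2+(d_1-a_3)^2},\qquad
L_2=\frac{2(d_1+d_2)(d_2-a_3)}{x^2d_1d_2+(d_2+a_3)^2}.
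\end{equation}
By Proposition~\ref{legendre}, both numbers belong to $\{0,2,6,12,\dots\}$.

\emph{The case $a_3>0$.} Here $x\ge2$ by Proposition~\ref{even}. Then
$$
(d_1+d_2)(d_2-a_3)<d_1d_2+d_2^2<x^2d_1d_2+(d_2+a_3)^2,
$$
so $L_2<2$. Hence $L_2=0$, that is, $d_2=a_3$. Now
$$
L_1=\frac{2(d_1+d_2)^2}{(x^2-4)d_1d_2+(d_1+d_2)^2}
$$
lies in $(0,2]$, so it equals 2 and $x=2$. Thus $d_1=1/a_3$, and $A$ is as in (K).

\emph{The case $a_3=0$.} Here
$$
\frac{2}{L_1}=\frac{d_1+x^2d_2}{d_1+d_2},\qquad \frac{2}{L_2}=\frac{x^2d_1+d_2}{d_1+d_2}.
$$
If $x>1$, both fractions exceed 1, which is impossible. If $x<1$, both are less than 1 and hence at most $1/3$, while their sum is $1+x^2>1$. So $x=1$, that is, $a_1a_2=-4$, and $A$ is as in (S).

The three families are preserved by the change $A\to-A$. This proves Theorem~\ref{main} for $k=n=0$.

\begin{remark}
Ziglin's lemma applies equally to the lowest terms at the origin. So, outside the three families, \eqref{sys} has no additional integral that is meromorphic near the origin, and in particular no real analytic one. After adding a large multiple of $C_2$, the form $H_2$ defines a left-invariant metric on $SO(4)$, and the result classifies these metrics.
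\end{remark}

\section{Explicit first integrals}
To treat the linear terms we need some properties of the integrable Hamiltonians $H_2$. First we recall their quartic integrals \cite{SW}, in a form that is easy to verify. For any $A$, equations \eqref{sys} give
\begin{equation}\label{M2}
\frac{\rmd}{\rmd t}|M|^2=2M_3C_1-2\gamma_3|M|^2 .
\end{equation}

In case (K) put $P=aM_2-\gamma_1$. Then $\dot P=\gamma_3P$ and $\frac{\rmd}{\rmd t}(PM_1)=-M_3P^2$. By \eqref{M2},
\begin{equation}\label{IK}
I=P^2|M|^2+2C_1PM_1
\end{equation}
is an integral.

In case (S) put $w_\pm=(\pm c,1,0)^T$ and $P_\pm=\scal{w_\pm}{M\pm\Gamma}$. Then
$$
\dot P_\pm=(\gamma_3\pm M_3)P_\pm,\qquad
\frac{\rmd}{\rmd t}\bigl(P_+\scal{w_-}{M}\bigr)=-M_3P_+P_- ,
$$
and the integral is
\begin{equation}\label{IS}
I=P_+P_-|M|^2+2C_1P_+\scal{w_-}{M}.
\end{equation}

In case (P) we put $I=M_3$.

\begin{lemma}\label{zero}
In cases (K) and (S), the set $\{H_2=C_1=C_2=I=0\}\subset\C^6$ has dimension at most two.
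\end{lemma}

\begin{proof}
The set $\{C_1=C_2=0\}$ is the product of the cones $|S|^2=0$ and $|T|^2=0$. On it $I$ equals $P^2|M|^2$ or $P_+P_-|M|^2$. It suffices to show that $H_2$ does not vanish identically on any irreducible component of the zero set of these factors.

On the product of the cones $|M|^2=2\scal ST$, and this vanishes exactly when $S$ and $T$ are parallel. That set is irreducible and contains the cone $T=0$. There $H_2=\frac12\scal S{AS}$, which is not identically zero because $A$ is not scalar.

Each component of $\{P_+=0\}$ is the product of a line and the cone $|T|^2=0$. So it contains the cone $S=0$, and the same argument applies. The factor $P_-$ is symmetric to $P_+$.

Finally, $P=\scal{ae_2-e_1}{S}+\scal{ae_2+e_1}{T}$, where $e_l$ are the basis vectors. Parametrize each cone by the homogenized map $m$, which is quadratic in two variables. Since the vectors $ae_2\mp e_1$ are not isotropic, $P$ becomes a non-degenerate quadratic form in four variables. So its zero set is irreducible. This set contains the point $M=e_3$, $\Gamma=\rmi e_2$, at which $H_2=a/2\ne0$.
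\end{proof}

\begin{lemma}\label{nofifth}
In none of the cases (P), (S), (K) does the system \eqref{sys} have five independent rational integrals.
\end{lemma}

\begin{proof}
By Lemma~\ref{ziglin}(ii) it suffices to find variational equations with an infinite Galois group.

In cases (S) and (K) formula \eqref{L12} gives $L_1=2$, and the corresponding Legendre equation has a logarithmic solution.

In case (P), take generic $h\ne0$ and $C_2$ in \eqref{ysol}. The function $q=y^{-2}$ satisfies
$$
\dot q^2=-4h^2q^3+4(C_2+ah)q^2-(4+a^2)q ,
$$
so it is a non-constant affine function of a Weierstrass function $\wp$. The system \eqref{nve} has the solution $\zeta=1$, $\xi=\int(a'-a/2-hq)\,\rmd t$. This is an elliptic integral of the second kind, and by the Legendre relation at least one of its periods is non-zero. So the group is infinite.
\end{proof}

\section{Linear terms---Kovalevskaya analysis}
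In this section $A$ is as in (P), (S) or (K). We write $\mathbf x=(M,\Gamma)$ and denote by $X$ the quadratic vector field \eqref{sys}. A \emph{balance} is a vector $\mathbf c\ne0$ with $X(\mathbf c)=-\mathbf c$, so that $\mathbf c/t$ is a solution.

The argument below is a form of the method of Poincar\'e and Kozlov \cite{Koz}, in which the residue of a perturbation obstructs the continuation of an integral.

\subsection{Laurent solutions}
Let $\mathbf c(s)$ be an analytic curve of balances with $\mathbf c'(s)\ne0$, along which $S\neq0$ and $T\ne0$. The differentials of $C_1$ and $C_2$ are then independent at $\mathbf c$. Since $X(\mathbf c)\neq0$, so are the differentials of $H_2,C_1,C_2$.

Consider the Kovalevskaya matrix $K=\mathrm{Id}+DX(\mathbf c)$. It has the eigenvectors $\mathbf c$ and $\mathbf c'$, with eigenvalues $-1$ and $0$. The three differentials above are left eigenvectors with eigenvalue 2. The field $X$ is divergence-free, so $\operatorname{tr}K=6$ and the remaining eigenvalue is 1. Let $\mathbf v(s)$ be a corresponding eigenvector.

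We look for solutions of \eqref{sys} of the form
\begin{equation}\label{laurent}
\mathbf x=\sum_{l\ge0}\mathbf x_l\,(t-t_0)^{l-1},\qquad \mathbf x_0=\mathbf c(s),\quad \mathbf x_1=\mu\,\mathbf v(s),
\end{equation}
where $\mu$ is a free parameter. The only other resonance is at $l=2$, where the equation is $(2-K)\mathbf x_2=X(\mathbf x_1)$.

This equation is solvable. Indeed, let $Q$ be one of $H_2,C_1,C_2$, and substitute $\mathbf x=\mathbf c+\varepsilon\mathbf x_1$ into the identity $\rmd Q(\mathbf x)X(\mathbf x)=0$. Since $DX(\mathbf c)\mathbf x_1=0$, the terms of order $\varepsilon^2$ give $\rmd Q(\mathbf c)X(\mathbf x_1)=0$, which is the solvability condition.

The three free constants in $\mathbf x_2$ are fixed by the values of $H_2,C_1,C_2$. Thus $\mathbf x_l$ is a weighted homogeneous polynomial of degree $l$ in $\mu$ (weight 1) and $H_2,C_1,C_2$ (weight 2), with coefficients analytic in $s$. The series converge for small $t-t_0\neq0$; see \cite[Chapter 7]{AMV}. The eigenvectors of $K$ form a basis, so
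$$
t_0,\ s,\ \mu,\ H_2,\ C_1,\ C_2
$$
are local coordinates on an open set of initial conditions. The last five of them are local first integrals of \eqref{sys}.

\begin{lemma}\label{depends}
In these coordinates $\partial I/\partial\mu\not\equiv0$.
\end{lemma}

\begin{proof}
The function $I$ is a weighted homogeneous polynomial in $\mu,H_2,C_1,C_2$ of degree $\deg I$, with coefficients depending on $s$. In case (P) this degree is 1, so $I=f(s)\mu$ with $f\not\equiv0$.

In cases (S) and (K), if $I$ did not depend on $\mu$, it would vanish whenever $H_2=C_1=C_2=0$. It would then vanish on the three-dimensional set parametrized by $t_0,s,\mu$, contrary to Lemma~\ref{zero}.
\end{proof}

\begin{proposition}\label{residue}
If $H=H_2+H_1$ is integrable, then $H_1(\mathbf c(s))$ does not depend on $s$.
\end{proposition}

\begin{proof}
Take $F=F_d+F_{d-1}+\cdots$ as in Lemma~\ref{ziglin}(i). The terms of degree $d$ in $\{F,H\}=0$ give
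\begin{equation}\label{next}
\{F_d,H_1\}+\{F_{d-1},H_2\}=0 .
\end{equation}
Integrate this identity along a generic solution \eqref{laurent}, over a loop around $t_0$. The second term is the derivative of a meromorphic function of $t$, so it contributes nothing.

The flow $\varphi^t$ of $H_2$ preserves both the bracket and $F_d$. Hence the first term contributes
$$
\oint\{F_d,H_1\}\circ\varphi^t\,\rmd t=\Bigl\{F_d,\oint H_1\circ\varphi^t\,\rmd t\Bigr\}
=2\pi\rmi\,\{F_d,H_1(\mathbf c(s))\}.
$$
Since $F_d$ is a function of $s,\mu,H_2,C_1,C_2$, and $s$ commutes with $H_2,C_1,C_2$, we obtain
$$
\frac{\rmd H_1(\mathbf c(s))}{\rmd s}\cdot\frac{\partial F_d}{\partial\mu}\cdot\{\mu,s\}=0 .
$$
The last factor is not identically zero. Otherwise $H_2,s,\mu$ would be three independent commuting functions on a four-dimensional symplectic leaf.

Suppose that $H_1(\mathbf c(s))$ is not constant. Then $F_d$ does not depend on $\mu$. Being independent of $H_2,C_1,C_2$, it must depend on $s$. By Lemma~\ref{depends}, the five rational integrals $F_d,I,H_2,C_1,C_2$ are then independent. This contradicts Lemma~\ref{nofifth}.
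\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
We apply Proposition~\ref{residue} to three curves of balances. Each of them is checked by substitution into \eqref{sys}, and at its generic point $S\ne0$ and $T\ne0$.

For every $A$ there is the curve
$$
M=0,\qquad \Gamma=(\rmi\cos s,\ \rmi\sin s,\ -1)^T .
$$
On it $H_1=\rmi(n_1\cos s+n_2\sin s)-n_3$. Hence $n_1=n_2=0$ in all three cases. For (S) there is nothing more to prove.

In case (P), the residue of the solution \eqref{sech} at $t=\rmi\pi/2$ is the balance
$$
M=(0,\ \nu,\ 0)^T,\qquad \Gamma=(a\nu/2,\ 0,\ 1)^T,\qquad \nu=-\frac{2\rmi}{\sqrt{4+a^2}} .
$$
Rotating it about $b$ through the angle $s$ gives a curve of balances on which
$$
H_1=\nu(k_2\cos s-k_1\sin s)+n_3 .
$$
Hence $k_1=k_2=0$.

In case (K) there is the straight line of balances
$$
M=\Bigl(s,\ \nu,\ \frac{s}{a\nu}\Bigr)^T,\qquad
\Gamma=\Bigl(a\nu,\ \frac sa,\ 1\Bigr)^T,\qquad \nu=\frac{\rmi}{\sqrt{1+a^2}} .
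$$
Since $n_2=0$, the derivative of $H_1$ along it is $k_1+k_3/(a\nu)$. The vector $k$ is real and $\nu$ is imaginary, so $k_1=k_3=0$. This completes the proof. \qed

\section{Conclusion}
On $so(4)$ the list of Sokolov and Wolf is complete. Every integrable Hamiltonian \eqref{ham} belongs to one of the families (P), (S), (K), and therefore has an additional polynomial integral of degree at most four.

On $so(3,1)$ we have proved only the necessary condition of Remark~\ref{so31}. It does not force $b$ to be a principal axis of $A$. As a result only one of the two invariant subspaces of Section 2 survives in general, and the inequalities of Section 3.4 are no longer available. The list of \cite{SW} is also longer in that case, and includes a family with an integral of degree six. Its completeness remains an open problem.

We have considered only integrals defined on the whole algebra. It would be interesting to find all Hamiltonians \eqref{ham} that are integrable on a single symplectic leaf, in particular on a leaf with $C_1=0$.

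\end{document}
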